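\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The ellipsoid embedding function in the limit of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension four, the size of the smallest ball into which an ellipsoid embeds symplectically is described by the infinite staircase of McDuff and Schlenk. No complete answer is known in any higher dimension. We show that the answer becomes simple as the dimension $2n$ tends to infinity. For ellipsoids of bounded eccentricity, and for a larger class, the volume and a single Ekeland--Hofer capacity are the only obstructions, up to a factor $1+o(1)$ and a shift of the index from $n$ to $n+o(n)$. In particular, when the axes become equidistributed for a measure whose support is an interval, the optimal size converges to an explicit limit.
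\end{abstract}

\section{Introduction}

\subsection{The main theorem}

A smooth embedding between symplectic manifolds is {\em symplectic} if it pulls back one symplectic form to the other. The basic test cases for the existence of such embeddings are the ellipsoids
\[ E = E(a_1,\ldots,a_n) = \Big\{ z \in \C^n : \sum_i \frac{\pi|z_i|^2}{a_i} < 1 \Big\} \]
and the balls $B^{2n}(\lambda) = E(\lambda,\ldots,\lambda)$. We call the $a_i$ the {\em axes} of $E$, and $\max a_i/\min a_i$ its {\em eccentricity}. Our subject is the function
\[ c(E) = \inf \{ \lambda : E \text{ embeds symplectically into } B^{2n}(\lambda) \}. \]

There are two classical lower bounds for $c(E)$. The volume gives the geometric mean $\bar a(E) = (a_1\cdots a_n)^{1/n}$. The Ekeland--Hofer capacities \cite{eh} of $E$ are
\[ c_k(E) = \min \Big\{ \lambda : \sum_i \lfloor \lambda/a_i \rfloor \ge k \Big\}, \]
and $c_n(B^{2n}(\lambda)) = \lambda$, so $c_n(E)$ is a lower bound as well.

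For $n=2$, McDuff and Schlenk \cite{ms} computed $c$ and found infinitely many further obstructions, arranged in a staircase. Cristofaro-Gardiner \cite{cg} showed that among rational four-dimensional ellipsoid targets, only those of eccentricity $1$, $2$ and $3/2$ produce such a staircase. For $n \ge 3$ much less is known. Guth \cite{guth} found embeddings with no four-dimensional counterpart, and solved the problem up to a factor depending on $n$. Buse and Hind \cite{bh1,bh2} computed $c$ for some six-dimensional ellipsoids, and showed that $c(E) = \bar a(E)$ once the eccentricity exceeds a threshold depending on $n$.

We let $n$ grow, and prove that the two classical bounds then tell almost the whole story.

\begin{theorem}
\label{thm:main}
For every $D \ge 1$ and $\epsilon > 0$ there is an $n_0$ with the following property. If $n \ge n_0$ and $E = E(a_1,\ldots,a_n)$ satisfies $\bar a(E) \le D \min a_i$, then
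\[ \max\big\{ \bar a(E),\, c_n(E) \big\} \le c(E) \le (1+\epsilon) \max\big\{ \bar a(E),\, c_{\lceil (1+\epsilon) n \rceil}(E) \big\}. \]
\end{theorem}

The hypothesis holds for every ellipsoid of eccentricity at most $D$, and it also allows some axes to be exponentially long.

\begin{remark}
\begin{itemize}
\item The source and target here have finite volume, and both lower bounds matter. This distinguishes the theorem from work on the stabilized problem, in which the target has a factor $\C^N$; see for example \cite{hind,cgh,faisal}. A result closer in spirit is the recent solution \cite{oa} of the ball packing problem in dimensions at least six, raised in \cite{sy}.
\item The theorem is asymptotic, and the proof gives no estimate for $n_0$. It leaves a gap when the capacities jump, between the indices $n$ and $(1+\epsilon)n$, to a value above $\bar a(E)$.
\end{itemize}
\end{remark}

\begin{question}
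Does Theorem~\ref{thm:main} hold without the hypothesis on $\min a_i$?
\end{question}

\subsection{Limiting distributions}

For natural sequences of ellipsoids, the theorem gives an exact limit.

\begin{corollary}
\label{cor:limit}
Let $\mu$ be a probability measure whose support is an interval $[\alpha,\beta] \subset (0,\infty)$. Let $E_n \subset \C^n$ be ellipsoids with axes in $[\alpha,\beta]$, such that $\frac1n \sum_i \delta_{a_i}$ converges weakly to $\mu$. Then
\[ \lim_{n \to \infty} c(E_n) = \max\Big\{ \exp \int \log a \, d\mu(a),\ \lambda_\mu \Big\}, \]
where $\lambda_\mu$ is the least $\lambda$ with $\int \lfloor \lambda/a \rfloor \, d\mu(a) \ge 1$.
\end{corollary}

\begin{proof}
The first term is $\lim \bar a(E_n)$. The function $F(\lambda) = \int \lfloor \lambda/a \rfloor d\mu$ vanishes below $\alpha$, is strictly increasing on $[\alpha,\beta]$, and has $F(\beta) \ge 1$. For $\lambda < \lambda'$ there is a continuous function of $a$ between $\lfloor \lambda/a \rfloor$ and $\lfloor \lambda'/a \rfloor$. Hence $\liminf c_n(E_n) \ge \lambda_\mu$. If $\lambda_\mu = \beta$, the inclusion $E_n \subset B^{2n}(\beta)$ finishes the proof. Otherwise $F > 1$ above $\lambda_\mu$. So for each $\lambda > \lambda_\mu$ and all small $\epsilon$ we have $c_{\lceil (1+\epsilon)n \rceil}(E_n) \le \lambda$ for large $n$, and Theorem~\ref{thm:main} applies.
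\end{proof}

For example, let the axes form a geometric progression from $1$ to $b$. Then $\lambda_\mu = \min_{k \ge 1} (k!\,b)^{1/k}$, and we obtain
\[ \lim_{n \to \infty} c\big(E(b^{1/n},b^{2/n},\ldots,b)\big) =
\begin{cases}
b, & 1 \le b \le 2, \\
(2b)^{1/2}, & 2 \le b \le 9/2, \\
(6b)^{1/3}, & 9/2 \le b \le 32/3, \\
(24b)^{1/4}, & 32/3 \le b \le 24, \\
b^{1/2}, & b \ge 24.
\end{cases} \]

\subsection{Acknowledgements}

The proof builds on several earlier constructions. The wrapping in \S\ref{sec:block} is a variant of Polterovich's embedding of a large ball into $T^2 \times \R^2$, described in \cite{guth}, and the use of auxiliary factors as catalysts is Guth's. The twists and changes of basis in \S\ref{sec:cyl} and \S\ref{sec:basis} adapt the work of Chekanov \cite{chek} and Chekanov and Schlenk \cite{cs} on Lagrangian product tori. Regions under graphs of Hamiltonians come from Lalonde and McDuff \cite{lm}. The observation that conjugating a long flow has bounded cost goes back to Sikorav; see \cite[\S 5.6]{hz}.

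\section{Proof of the main theorem}

\subsection{Outline of the argument}
\label{sec:outline}

Suppose that the target is the unit ball. A point of $\C$ with $\pi|w|^2 \le 1/d$, together with $d-1$ circles of radius about $|w|$, fits into $d$ coordinates of this ball. So the short axes of $E$, multiplied by a neighborhood of the zero section in the cotangent bundle of a torus, fit into the ball. This is done in \S\ref{sec:cyl}, and it explains the role of the sum $\sum \lfloor 1/a_i \rfloor$.

We wrap the long axes of $E$ around the torus, and separate the sheets in an auxiliary plane. This forces the cotangent coordinates to drift a long way. In \S\ref{sec:basis} we show that they can be kept small by changing the basis of the torus. By choosing these bases at random, as in \S\ref{sec:avg}, we also spread the image over the whole ball. The resulting embedding, built in \S\ref{sec:block}, wastes a subexponential factor in volume. It uses a bounded number of auxiliary axes, one of them very long. In \S\ref{sec:proof} we cut $E$ into blocks of a large fixed dimension and treat them one after another, reusing the same very long axis.

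Write $X \to Y$ if every compact subset of $X$ embeds symplectically into $Y$. Let $P(b_1,\ldots,b_r)$ be the product of open discs of areas $b_i$, and write $b^{\times r}$ for an entry repeated $r$ times. We use four known results.

\begin{itemize}
\item[(A)] (McDuff \cite{m}.) Let $N_{a,b}(t)$ be the number of $(i,j) \in \Z^2_{\ge 0}$ with $ia + jb \le t$. If $N_{a,b}(t) \ge N_{a',b'}(t)$ for all $t$, then $E(a,b) \to E(a',b')$.
\item[(B)] (Buse--Hind \cite{bh1}.) If $E(a_1,\ldots,a_r) \to E(a_1',\ldots,a_r')$, then the same holds after appending identical further axes to both sides. We use this without comment.
\item[(C)] (Guth \cite[Thm.~1]{guth}.) In each dimension there is a $\kappa \ge 1$ such that a polydisc $P$ embeds into a polydisc $P'$ whenever the smallest area and the volume of $P'$ are at least $\kappa$ times those of $P$.
\item[(D)] (Traynor \cite{traynor}; see also \cite[\S 3.1]{schlenk}.) For every $\eta' > 0$, each closed disc centered at $0 \in \C$ has an area-preserving embedding $(\hat p,\hat\theta)$ into $(0,\infty) \times (0,1)$ with $\hat p(z) \le \pi|z|^2 + \eta'$.
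\end{itemize}

\subsection{Embedding cylinders}
\label{sec:cyl}

Let $Z = \R \times \R/\Z$, with coordinates $(q,\theta)$ and Liouville form $q\,d\theta$. On $\C$ write $[p,\theta] = \sqrt{p/\pi}\, e^{2\pi i\theta}$ and use the Liouville form $p\,d\theta$. We call $p$ and $q$ {\em actions}. A matrix $S \in \SL_\ell(\Z)$ acts on $Z^\ell$ by $(q,\theta) \mapsto (Sq,S^{-T}\theta)$.

An embedding between products of planes and cylinders is {\em exact} if it preserves the Liouville form up to an exact form. In this subsection and the next, embeddings are defined near compact sets, and isotopies are through exact embeddings. Such an isotopy is induced by a compactly supported Hamiltonian isotopy of any open set containing its track.

The {\em twist}
\[ \tau(z,q,\theta) = \big( e^{-2\pi i\theta} z,\ [\pi|z|^2 + q, \theta] \big) \]
embeds $\{ \pi|z|^2 + q > 0\} \subset \C \times Z$ into $\C^2$ and preserves the Liouville form. There are two ways to use it on an arbitrary compact subset of $\C \times Z$. The {\em loose attachment} is $\tau(z+B,q,\theta)$, for a large constant $B$. For the second, put $q^{\pm} = \max\{\pm q,0\}$, take $(\hat p,\hat\theta)$ from (D), and choose a smooth $\psi$ with $q^- \le \psi(q) \le q^- + \eta'$. The {\em tight attachment} is
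\[ \tau\big( [\hat p(z) + \psi(q), \hat\theta(z)],\ q,\ \theta - \hat\theta(z)\psi'(q) \big). \]
It pulls the Liouville form back to $\hat p\, d\hat\theta + q\,d\theta + d(\hat\theta\psi - q\hat\theta\psi')$, so it is exact. Its two outputs have actions at most
\begin{equation}
\label{eqn:tight}
\pi|z|^2 + q^- + 2\eta' \quad \text{and} \quad \pi|z|^2 + q^+ + 2\eta'.
\end{equation}
Given an exact embedding $j$ into $\C^r$, we {\em attach a cylinder} to one of its coordinates by applying either map to that coordinate. The first output replaces the old coordinate, and the second is a new one.

\begin{lemma}
\label{lem:isotopy}
Let $r \ge 2$, and let $e$ be the embedding of a compact subset of $\C^r \times Z^\ell$ into $\C^{r+\ell}$ obtained from the identity by attaching $\ell$ cylinders. For $S \in \SL_\ell(\Z)$, the maps $e$ and $e \circ S$ are isotopic on any compact set where both are defined.
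\end{lemma}

\begin{proof}
A tight attachment is isotopic to a loose one. Indeed, first deform $\psi$ linearly to a constant $R > \max |q|$. The attachment is now $\tau \circ (\sigma \times \mathrm{id})$, where $\sigma$ embeds a closed disc into $\{\pi|z|^2 > R\}$. By Moser's theorem, $\sigma$ is isotopic within this connected surface to a translation.

By taking $B$ large along a given isotopy, we see that the isotopy class of an attachment to $j$ depends only on the class of $j$. Permutations of coordinates are isotopic to the identity through unitary maps, so it does not matter which coordinate is used. Attachments to different coordinates commute. Since $r \ge 2$, the order of the attachments does not matter either.

It therefore suffices to treat loose attachments on arbitrarily large compact sets, and the matrix
\[ S(q_1,q_2,\theta_1,\theta_2) = (q_1,\ q_2+q_1,\ \theta_1 - \theta_2,\ \theta_2) \]
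acting on the last two cylinders to be attached. Let $(z,\zeta)$ be the outputs of the attachment of $(q_1,\theta_1)$, so that $\pi|\zeta|^2 - \pi|z|^2 = q_1$. A smooth loop $\gamma$ in $SU(2)$, with quadratic Hamiltonians $h_\theta$, defines a diffeomorphism
\[ G_\gamma(z,\zeta,q_2,\theta_2) = \big( \gamma(\theta_2)^{-1}(z,\zeta),\ q_2 + h_{\theta_2}(z,\zeta),\ \theta_2 \big) \]
preserving the Liouville form. Insert $G_\gamma$ between the two attachments. The constant loop gives $e$, and the loop generated by $\pi|\zeta|^2 - \pi|z|^2$ gives $e \circ S$. As $SU(2)$ is simply connected, a homotopy between these loops gives the isotopy, once the last constant $B$ is large enough.
\end{proof}

We now fix notation for use up to Proposition~\ref{prop:product}. Let $D$ be a positive integer, let $0 < \eta \le 1/10$, and let $d = (d_1,\ldots,d_k)$ have entries in $\{1,\ldots,D\}$. Put
\[ M = \sum d_j, \quad m = M-k, \quad N = M - 2D, \quad s = 2D+4, \]
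and assume that $m$ and $N$ are positive. Let
\[ \mathcal{M} = \C^k \times \C \times Z^{m+3}. \]
Its plane coordinates are $w_1,\ldots,w_k,w_*$, with actions $p = (p_1,\ldots,p_k)$ and $p_*$. The actions of the cylinders are $q = (q_1,\ldots,q_{m+3})$.

Using tight attachments, attach $d_j - 1$ of the first $m$ cylinders, one after another, to each $w_j$, and attach the last three cylinders to $w_*$. On any prescribed compact subset of $\mathcal M$, this defines an exact embedding $e = (e',e'')$ into $\C^M \times \C^4$. By \eqref{eqn:tight}, the term $q_i^-$ is inherited by the plane and by all the cylinders attached to it later. So, if $\eta'$ is small,
\begin{equation}
\label{eqn:load}
\pi|e'|^2 \le d \cdot p + g(q) + \eta, \qquad \pi|e''|^2 \le 4p_* + 3\sum_{i > m}|q_i| + \eta,
\end{equation}
where
\[ g(q) = \sum_{i=1}^m (q_i^+ + \beta_i q_i^-), \]
and $\beta_i$ runs through $d_j - 1,\ldots,1$ on the cylinders attached to $w_j$. We apply $g$ to any vector with at least $m$ entries. The polytope $\Gamma = \{g \le 1\} \subset \R^m$ lies in $[-1,1]^m$, and
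\begin{equation}
\label{eqn:gamma}
\vol \Gamma = \frac{1}{m!} \prod_i \Big(1 + \frac{1}{\beta_i}\Big) = \frac{d_1 \cdots d_k}{m!}.
\end{equation}
Finally, put
\[ \mathcal{A} = \{ d \cdot p + g(q) < 1 + 3\eta \} \subset \mathcal{M}, \qquad X_0 = B^{2N}(1+4\eta) \times \C^s \subset \C^{M+4}. \]
By \eqref{eqn:load}, $e$ maps points of $\mathcal A$ into $X_0$.

\subsection{Changing the basis}
\label{sec:basis}

A {\em frame} is a matrix $S \in \SL_{m+3}(\Z)$, which we also view as the basis formed by its rows. A {\em step} replaces the last three rows, together with at most two others, by another basis of their span, keeping the determinant equal to $1$. A {\em chain} for a compact set $U \subset \mathcal{M}$ is a finite sequence of frames, related by steps, each of which maps $U$ into $\mathcal{A}$.

\begin{lemma}
\label{lem:chain}
Suppose that there is a chain for $U$ from $S$ to $S'$, and that $e$ is defined near the images of $U$ under its frames. Then there is a compactly supported Hamiltonian diffeomorphism $\Psi$ of $X_0$ with $\Psi \circ e \circ S = e \circ S'$ near $U$.
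\end{lemma}

\begin{proof}
We may assume that there is one step. Choose one or two of the planes $w_j$ so that all the cylinders involved are attached to them or to $w_*$. These $w_j$, with all their cylinders, account for at most $2D$ coordinates of $e'$. Let $\varpi$ be a permutation of $\C^M$ moving those coordinates into the last $2D$ places.

A path in $U(M)$ from the identity to $\varpi$ preserves $|e'|$. By \eqref{eqn:load}, it gives isotopies in $X_0$ from $eS$ to $\varpi eS$, and from $eS'$ to $\varpi eS'$. Now apply Lemma~\ref{lem:isotopy} to the chosen planes and $w_*$. It gives an isotopy from $\varpi eS$ to $\varpi eS'$ that does not change the first $N$ coordinates, and so also stays in $X_0$.
\end{proof}

Chains always exist locally, by the next lemma.

\begin{lemma}
\label{lem:connect}
Let $q \in \R^{m+3}$ be nonzero, and let $t > 0$. The set of frames $S$ with $g(Sq) < t$ is nonempty and connected by steps.
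\end{lemma}

\begin{proof}
Call $f \cdot q$ the {\em value} of $f \in \Z^{m+3}$.

Suppose first that the values form a cyclic group. For each $i \le m$, a step involving row $i$ and the last row makes the value of row $i$ zero. This does not increase $g(Sq)$. After one more step, only the last row has a nonzero value, and this value is the positive generator. Any two such frames are related by repeatedly adding or subtracting a row of value zero to another row. These operations are steps, and $g(Sq) = 0$ throughout.

Now suppose that the group of values has rank at least two. Call a primitive rank two sublattice $\Pi$ {\em dense} if its values are dense in $\R$. Call a frame {\em small} if its first $m$ rows have values less than $t/(mD)$ in absolute value; then $g(Sq) < t$. Let $\mathcal{S}(\Pi)$ be the set of small frames whose last two rows span $\Pi$.

Every frame can be moved into some $\mathcal{S}(\Pi)$, with $\Pi$ dense, without increasing $g(Sq)$. Indeed, if the values of the last three rows have rank less than two, we can arrange that one of them is zero, and raise the rank by adding a suitable earlier row to it. Once the last two rows span a dense $\Pi$, we add elements of $\Pi$ to the first $m$ rows, one at a time, to make their values as small as we like.

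Each $\mathcal{S}(\Pi)$ is nonempty and connected. Indeed, every basis of $\Z^{m+3}/\Pi$ lifts to a frame in $\mathcal{S}(\Pi)$, and two lifts are joined by changing the basis of $\Pi$ and then one row at a time. An elementary operation or a sign change on the quotient basis, followed by a correction from $\Pi$, lifts to a single step.

If two dense sublattices $\Pi$ and $\Pi'$ meet in a line, there is a small frame whose last three rows span the saturation of $\Pi + \Pi'$. It is one step from both $\mathcal{S}(\Pi)$ and $\mathcal{S}(\Pi')$. In general, choose $f \in \Pi$ and $f' \in \Pi'$ with rationally independent values. The saturation of $\Z f + \Z f'$ is dense and meets both $\Pi$ and $\Pi'$, which reduces us to the previous case.
\end{proof}

\subsection{Averaging over bases}
\label{sec:avg}

The following lemma is what prevents the loss of volume. It is important that it holds for every $x$, including the rational points.

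\begin{lemma}
\label{lem:average}
For $0 < \rho < 1/6$ there is a finitely supported probability measure $\mathbf{P}$ on $\SL_{m+2}(\Z)$ such that, for all $x \in \R^{m+2}$ and $0 \le r \le 1/3$,
\[ \mathbf{P}\big\{ S : g(Sx + h) < r + \rho \text{ for some } h \in \Z^{m+2} \big\} \ \ge\ \Theta(r) := \frac{r^m \vol\Gamma}{3(m+1)}. \]
\end{lemma}

\begin{proof}
{\em Step 1.} For $t > 0$, the function $(1 - g/t)^+$ is convex in each variable on each of the two half-lines. The trapezoid rule, applied one variable at a time, gives
\[ \#\{h \in \Z^m : g(h) \le t\} \ge \sum_{h \in \Z^m} \Big(1 - \frac{g(h)}{t}\Big)^+ \ge \int_{\R^m} \Big(1 - \frac{g}{t}\Big)^+ = \frac{t^m \vol\Gamma}{m+1}. \]
It follows that, for every closed subgroup $G \subset \R/\Z$ and every $0 < r' < 1/2$, the image of $r'\Gamma$ in $(\R/\Z)^m$ has measure at least $(r')^m \vol\Gamma/(m+1)$ for the Haar probability measure of $G^m$.

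{\em Step 2.} Define a random matrix $S$ in two stages. First add to each of $x_{m+1}$ and $x_{m+2}$ a combination of $x_1,\ldots,x_m$, with independent coefficients uniform in $\{1,\ldots,K\}$. Then add to each of $x_1,\ldots,x_m$ a combination of the two new coordinates, with independent coefficients uniform in $\{1,\ldots,K'\}$.

Fix $x$ modulo $\Z^{m+2}$, and let $G$ be the closed subgroup generated by its coordinates. For large $K$, the two new coordinates generate $G$ topologically with probability at least $1/2$. This is clear if some coordinate is irrational. If $G$ is finite, then for each prime $l$ dividing $|G|$ they both lie in $lG$ with limiting probability at most $l^{-2}$, and the sum of $l^{-2}$ over all primes is less than $1/2$. When they do generate $G$, the first $m$ coordinates of $Sx$ become equidistributed in $G^m$ as $K' \to \infty$.

Let $O_S$ be the set of $(x,r)$ in the compact space $\Xi = (\R/\Z)^{m+2} \times [0,1/3]$ for which $S$ satisfies the condition in the lemma. This set is open. By Step~1,
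\[ \liminf_{K \to \infty}\ \liminf_{K' \to \infty}\ \operatorname{Prob}\{ (x,r) \in O_S \} \ge \frac{(r + \rho/2)^m \vol\Gamma}{2(m+1)} > \Theta(r). \]

{\em Step 3.} Put $\phi_S = \mathbf{1}_{O_S} - \Theta$. By Fatou's lemma, for every probability measure $\nu$ on $\Xi$ there is an $S$ with $\int \phi_S\, d\nu > 0$. Since $\phi_S$ is lower semicontinuous, this is an open condition on $\nu$ in the weak-$*$ topology. By compactness, finitely many $S$ suffice. The vectors $(\int \phi_S\, d\nu)_S$ then form a convex set disjoint from the closed negative orthant. A separating hyperplane gives a probability vector $\mathbf{P}$ with $\sum_S \mathbf{P}(S) \int \phi_S\, d\nu \ge 0$ for all $\nu$. Now take $\nu$ to be a point mass.
\end{proof}

\subsection{Embedding one block}
\label{sec:block}

We need one more tool, which reshapes the region under a graph. For a symplectic manifold $(X,\omega)$ and a smooth family of positive functions $f_u$ on $X$, with $0 \le u \le T$, put
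\[ W(f_u) = \{ (z,u,v) \in X \times \R^2 : 0 < u < T,\ 0 < v < f_u(z) \}. \]

\begin{lemma}
\label{lem:reshape}
Suppose that the $f_u$ Poisson commute and are equal to a constant outside a compact set. Let $F_u = \int_0^u f_{u'}\, du'$, and let $\varphi_u^t$ be its Hamiltonian flow. Then
\[ (z,u,v) \mapsto \big( \varphi_u^{v/f_u(z)}(z),\ F_u(z),\ v/f_u(z) \big) \]
is a symplectomorphism from $W(f_u)$ onto $\{ 0 < u' < F_T(z'),\ 0 < v' < 1\}$.
\end{lemma}

\begin{proof}
The flows preserve all the $f_u$, so the map is a diffeomorphism. With the convention $\iota_{X_F}\omega = dF$, its first component pulls $\omega$ back to $\omega + dv' \wedge d_zF_u + v'\, du \wedge d_z f_u$. Adding $du' \wedge dv' = (d_zF_u + f_u\, du) \wedge dv'$ gives $\omega + du \wedge d(f_u v')$, and $f_u v' = v$.
\end{proof}

The next proposition is the heart of the paper. Its point is that $C$ does not depend on $M$.

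\begin{proposition}
\label{prop:product}
Let $\kappa \ge 1$. There is a constant $C$, depending only on $D$ and $\kappa$, with the following property. For any $\ell_1,\ldots,\ell_m > 0$ there are $T \ge \kappa$ and $R > 0$ such that, for all sufficiently large $A$,
\begin{multline*}
E\Big(\frac{1}{d_1},\ldots,\frac{1}{d_k},\ell_1,\ldots,\ell_m\Big) \times P(\kappa,\kappa,\kappa,T,A) \\
\to B^{2N}(1+4\eta) \times P(R^{\times s},A'),
\end{multline*}
where $R^s A' \le C M \Delta T A$ and $\Delta = \ell_1\cdots\ell_m/(d_1 \cdots d_k)$.
\end{proposition}

\begin{proof}
Below, $C$ denotes various constants depending only on $D$ and $\kappa$. No auxiliary choice will depend on $A$, which enters only through the number $V$ in Step~1.

{\em Step 1. Wrapping.} Keep the coordinates $w_1,\ldots,w_k$ on the first $k$ planes of the ellipsoid. Applying (D) to the other $m$ planes, we give these coordinates $(y_i,x_i)$, with $y_i$ bounded below by a positive number, and with
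\[ -1 < x_i < 0, \qquad d \cdot p + \sum_{i \le m} y_i/\ell_i \le 1 + \eta/2. \]
Use $w_*$ as the coordinate on the first disc of the polydisc, and regard the other four discs as the rectangles
\[ (\delta,\vartheta) \in (5,5+\kappa) \times (0,1), \qquad (y_{m+1},x_{m+1}) \in (0,\kappa) \times (-1,0), \]
\[ (u,v) \in (0,T) \times (0,1), \qquad (y_{m+2},x_{m+2}) \in (0,1) \times (-A,0). \]

Let $L \ge m+1$, to be chosen in Step~2. Choose $\xi \in \R^{m+2}$ with rationally independent entries, close to $(1,L+2,\ldots,(L+2)^{m+1})$, so that
\begin{equation}
\label{eqn:digits}
\xi_i - L \sum_{j < i} \xi_j > \frac12 \ \text{ for all } i, \qquad \xi_{m+2} \le 20 L^{m+1}.
\end{equation}
Map the source to $\mathcal{M} \times \R^2$ by keeping $w$, $w_*$ and $u$, and setting
\[ q_i = y_i/L + u\delta\xi_i, \qquad \theta_i = Lx_i \qquad (i \le m+2), \]
\[ q_{m+3} = \delta, \qquad \theta_{m+3} = \vartheta - uL\,\xi \cdot x, \qquad \tilde v = v - \delta L\, \xi \cdot x. \]
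This map is symplectic. If two points have the same image, then their values of $Lx$ differ by some $h \in \Z^{m+2}$ with $|h_i| < L$ for $i \le m+1$, and with $\delta|\xi \cdot h| < 1$. By \eqref{eqn:digits}, $h = 0$, and so the points coincide. Thus the map is an embedding. By \eqref{eqn:digits} again, for $A \ge 1$ we have
\[ 0 < \tilde v < V := CAL^{m+2}. \]

From now on write $\delta = q_{m+3}$ and $t = 1 + \eta - d \cdot p$. Define the convex set
\[ Y_t = \Big\{ y \in \R^{m+2} : y_1,\ldots,y_m \ge 0,\ \sum_{i \le m} \frac{y_i}{\ell_i} \le t,\ |y_{m+1}|,|y_{m+2}| \le 2\kappa \Big\}. \]
Choose a smooth function $\chi(p,p_*,\delta,y)$ with values in $[0,1]$, equal to $1$ on the source, and supported where
\begin{equation}
\label{eqn:range}
t \ge 0, \qquad p_* \le 2\kappa, \qquad 4 \le \delta \le 6 + \kappa,
\end{equation}
and $y \in Y_t$. Substituting $y_i = L(q_i - u\delta\xi_i)$ gives compactly supported functions $\chi_u$ of the actions on $\mathcal{M}$. We have embedded the source into $W(1 + V\chi_u)$, and $\chi_u = 1$ on the image.

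{\em Step 2. Frames along the path.} For a compact set $K \subset \R^{m+2}$, let $\widehat K \subset \mathcal{M}$ be the set where \eqref{eqn:range} holds and $q = \delta(x,1)$ for some $x \in K$. Say that a frame $S$ {\em suits} $K$ if $g(S(x,1)) < \eta/(6+\kappa)$ for all $x \in K$. In that case $S\widehat K \subset \mathcal{A}$.

By Lemma~\ref{lem:connect}, we can cover $\R^{m+2}$ by the interiors of a locally finite, $\Z^{m+2}$-periodic family of closed balls, each with a frame that suits it. Integer translations of $x$ are induced by elements of $\SL_{m+3}(\Z)$, so the frames can be chosen equivariantly. By Lemma~\ref{lem:connect} and compactness, there is then a $\rho_1 > 0$ such that every compact set $K$ of diameter less than $\rho_1$ has two properties. It lies in one of the balls. If it lies in two of them, their frames are joined by steps through frames that suit $K$.

Fix $L$ so large that $Y_2/L$ has diameter less than $\rho_1/2$, and put $K_u = u\xi + Y_2/L$. Then $\supp \chi_u \subset \widehat K_u$.

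Let $f = \int_0^T \chi_u\, du$. The linear flow in the direction $\xi$ on $(\R/\Z)^{m+2}$ is uniquely ergodic. So we can fix $T \ge \kappa$ so large that
\begin{equation}
\label{eqn:equi}
\sum_{h \in \Z^{m+2}} f\big(p,p_*,\delta(x+h,1)\big) \le \frac{2T \vol Y_{t+\eta}}{(L\delta)^{m+2}}
\end{equation}
for all $x$, and for all $p,p_*,\delta$ satisfying \eqref{eqn:range}. Indeed, the left side is at most the integral, along an orbit segment, of the periodized indicator function of $Y_t/(L\delta)$. Uniformity in $t$ and $\delta$ follows by bounding these indicator functions by finitely many continuous functions.

Choose $0 = u_0 < \cdots < u_J = T$ so that the union $K^j$ of the $K_u$ with $u_{j-1} \le u \le u_j$ has diameter less than $\rho_1$. We obtain frames $S_j$ that suit $K^j$, and chains for $\widehat K_{u_j}$ from $S_j$ to $S_{j+1}$. Put $f^j = \int_{u_{j-1}}^{u_j} \chi_u\, du$, so that $f = \sum f^j$.

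{\em Step 3. Spreading.} For $S \in \SL_{m+2}(\Z)$ and $h \in \Z^{m+2}$, let $\Sigma_{S,h}$ be the frame sending $(x,1)$ to $(Sx+h,1)$. Let $\mathcal{A}_0$ be the open subset of $\mathcal{A}$ where $|q_{m+1}|,|q_{m+2}| < \delta$. Take $\mathbf{P}$ from Lemma~\ref{lem:average}, with $\rho = \eta/(6+\kappa)$, and regard $\Theta = \Theta((t+\eta)/\delta)$ as a function on $\mathcal M$.

Let $z \in \supp f^j$. The matrices $S$ such that $\Sigma_{S,h}z \in \mathcal{A}_0$ for some $h$ have total probability at least $\Theta(z)$. Choose one such $h$ for each of these $S$, and weight the resulting frames by conditional probability. On a small compact neighborhood of $z$, defined in terms of the actions, the following hold: each of these frames maps the neighborhood into $\mathcal{A}_0$; each is joined to $S_j$ by a chain, by Lemma~\ref{lem:connect}; and each has weight at most $2\mathbf{P}(S)/\Theta$.

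Using these weights and a partition of unity, write each $f^j$ as a finite sum $\sum_{\alpha \in I_j} f_\alpha$ of smooth nonnegative functions of the actions. Each $f_\alpha$ comes with a frame $\Sigma_\alpha$ mapping $\supp f_\alpha$ into $\mathcal{A}_0$, and with a chain for $\supp f_\alpha$ from $S_j$ to $\Sigma_\alpha$. The sum, over all $j$, of those $f_\alpha$ with $\Sigma_\alpha = \Sigma_{S,h}$ is at most $2\mathbf{P}(S)f/\Theta$.

The frames $\Sigma_{S,h}$ preserve $t$ and $\delta$. Summing first over $h$, using \eqref{eqn:equi}, and then over $S$, we get
\begin{equation}
\label{eqn:height}
H := \sum_\alpha f_\alpha \circ \Sigma_\alpha^{-1} \le \frac{4T \vol Y_{t+\eta}}{\Theta\,(L\delta)^{m+2}} \le \frac{CM\Delta T}{L^{m+2}}.
\end{equation}
For the last inequality, use \eqref{eqn:gamma} and $\vol Y_{t+\eta} = 16\kappa^2 (t+\eta)^m \ell_1\cdots\ell_m/m!$. The factors $(t+\eta)^m$, $\delta^m$ and $m!$ all cancel.

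{\em Step 4. Stacking.} Only finitely many chains have been chosen. Fix $e$ on a compact set large enough for all of them, and apply Lemma~\ref{lem:chain} to each. By \eqref{eqn:load}, $e(\supp H)$ lies in $B^{2N}(1+4\eta) \times Q$, for an open cube $Q \subset \C^s$ centered at $0$ and depending only on $D$ and $\kappa$. Choose an odd integer $K_0$ so large that all the Hamiltonian isotopies just obtained are supported in
\[ X = B^{2N}(1+4\eta) \times K_0Q. \]
The cube $K_0Q$ contains $K_0^{2s}$ disjoint translates of $Q$. Split each $f_\alpha$ into $K_0^{2s}$ equal parts, one for each translate, and relabel. Each $f_\alpha$ now also comes with a translation $T_\alpha$. Let
\[ k_\alpha = f_\alpha \circ (T_\alpha \circ e \circ \Sigma_\alpha)^{-1}, \]
extended by zero to $X$. These functions Poisson commute, because any two either have disjoint supports or are functions of the actions in the same chart $T_\alpha \circ e$. Their sum is at most $K_0^{-2s} \max H$.

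For $\alpha \in I_j$, choose a bump function $b_\alpha \ge 0$ of integral one, supported in $(u_{j-1},u_j)$. Take the supports to be pairwise disjoint intervals. Two applications of Lemma~\ref{lem:reshape} on $\mathcal{M}$ identify
\[ W(1 + V\chi_u) \quad \text{with} \quad W\Big(1 + V\sum_\alpha b_\alpha(u) f_\alpha\Big). \]
The two families have the same integral over each $[u_{j-1},u_j]$. So the identification preserves these intervals and their endpoints, as well as all the actions. Hence the source still lies over $\widehat{K^j}$ when $u_{j-1} \le u \le u_j$, and over $\widehat K_{u_j}$ when $u = u_j$.

By Step~2 and Lemma~\ref{lem:chain}, we can inductively compose the maps $e \circ S_j$ with Hamiltonian diffeomorphisms of $X$ to get embeddings $e_j$ with $e_j = e_{j+1}$ near $\widehat K_{u_j}$. The maps $e_j \times \mathrm{id}$ then fit together to embed the source into
\[ W\Big(1 + V\sum_\alpha b_\alpha(u) h_\alpha\Big) \subset X \times \R^2, \]
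where $h_\alpha = f_\alpha \circ e_j^{-1}$ for $\alpha \in I_j$, extended by zero.

By Step~3 and Lemma~\ref{lem:chain}, and after cutting off the translations, there are compactly supported Hamiltonian diffeomorphisms $\Phi_\alpha$ of $X$ with $h_\alpha = k_\alpha \circ \Phi_\alpha$. Choose a smooth path $\Phi_u$ of such diffeomorphisms, equal to $\Phi_\alpha$ on $\supp b_\alpha$. Its suspension is a symplectomorphism that applies $\Phi_u$ to $X$, keeps $u$, and shifts $v$ by the Hamiltonian of the path. This shift is bounded {\em independently of $V$}. After a translation in $v$, the source therefore embeds into
\[ W\Big(C_1 + V\sum_\alpha b_\alpha(u) k_\alpha\Big), \]
with $C_1$ independent of $A$. By Lemma~\ref{lem:reshape}, this region embeds into the product of $X$ with a rectangle of area
\[ A' = C_1T + VK_0^{-2s} \max H. \]
Finally, $K_0Q$ is symplectomorphic to $P(R^{\times s})$, where $R^s = K_0^{2s} \vol Q$. By \eqref{eqn:height} and the definition of $V$,
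\[ R^sA' \le R^sC_1T + CM\Delta TA. \]
The second term dominates when $A$ is large.
\end{proof}

To restate this in terms of ellipsoids, we use two four-dimensional embeddings.

\begin{lemma}
\label{lem:four}
\begin{itemize}
\item If $0 < a \le b$, then $E(a,A) \to E(b,aA/b)$ for all large $A$.
\item If $\ell \ge 1/2$, then $E(1/2,2\ell) \to E(1,\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use (A). For the first statement, we may assume that $r = b/a > 1$. Put $A' = A/r$. For $t < A'$ the inequality $N_{a,A}(t) \ge N_{b,A'}(t)$ is clear. For $x \ge 0$, put
\[ G(x) = \sum_{j \ge 0} (x-j)^+ = \frac{x^2 + x + \{x\}(1-\{x\})}{2}. \]
Counting by rows gives
\[ N_{a,A}(t) \ge \frac{A}{a}\, G(t/A), \qquad N_{b,A'}(t) \le \frac{A}{ar^2}\, G(rt/A) + \frac{t}{A'} + 1. \]
The function $\{x\}(1-\{x\})$ is nonnegative and $1$-Lipschitz, so $G(x) - G(rx)/r^2 \ge x(r-1)^2/(2r^2)$. For $t \ge A'$ we get
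\[ N_{a,A}(t) - N_{b,A'}(t) \ge t\Big( \frac{(r-1)^2}{2ar^2} - \frac{2}{A'} \Big), \]
which is positive when $A$ is large.

For the second statement, send $(i,2j+\iota)$ to $(2i+\iota,j)$, for $\iota \in \{0,1\}$. This injects the points counted by $N_{1,\ell}(t)$ into those counted by $N_{1/2,2\ell}(t)$.
\end{proof}

\begin{proposition}
\label{prop:block}
Given $D$ and $\eta$, there is a $C_0 \ge 2$ with the following property. Suppose that $M > 2D$, that $a_1,\ldots,a_M \ge 1/D$, and that $\sum \lfloor 1/a_i \rfloor \ge M$. Then, for all large $A$,
\begin{multline*}
E(a_1,\ldots,a_M,1^{\times 5},A) \\
\to E\big( (1+5\eta)^{\times (M-2D)},\ C_0^{\times (2D+5)},\ C_0M a_1\cdots a_M A \big).
\end{multline*}
\end{proposition}

\begin{proof}
Let $a_1,\ldots,a_k$ be the axes that are at most $1$, and let $\ell_1,\ldots,\ell_m$ be the others. Choose integers $1 \le d_j \le \lfloor 1/a_j \rfloor$ with sum $M$. By Lemma~\ref{lem:four}, we may replace each $a_j$, for $j \le k$, by $1/d_j$, and replace $A$ by $A_1 = A\prod_{j \le k} a_jd_j$. Note that $\Delta A_1 = a_1\cdots a_MA$. If $m = 0$, an inclusion now finishes the proof.

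Otherwise, let $\kappa$ be a constant for which (C) holds for polydiscs with at most $s+2$ factors. Our ellipsoid lies in the product of $E(1/d_1,\ldots,1/d_k,\ell_1,\ldots,\ell_m)$ with $P(1^{\times 5},A_1)$. By (C),
\[ P(1^{\times 4},A_1) \to P(\kappa,\kappa,\kappa,T,A_1/T). \]
Apply Proposition~\ref{prop:product}, keeping the fifth unit disc aside. Then use this disc and (C) again:
\[ P(1,R^{\times s},A') \to P(\kappa^{\times (s+1)},\ CM\Delta A_1). \]
Finally, $B^{2N}(1+4\eta) \times P(b_1,\ldots,b_{s+2})$ lies in $E((1+5\eta)^{\times N},\gamma b_1,\ldots,\gamma b_{s+2})$, where $\gamma = (s+2)(1+5\eta)/\eta$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was explained in the introduction. For the upper bound, assume that $\epsilon < 1$, and put $\lambda = \max\{\bar a(E),c_{\lceil (1+\epsilon)n \rceil}(E)\}$.

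{\em Step 1. Normalization.} The inequality of the arithmetic and geometric means gives $\sum \lfloor 3\bar a/a_i \rfloor \ge 2n$. So $\lambda \le 3\bar a \le 3D \min a_i$. Let $\theta = (1+\epsilon)^{1/3}$ and $\sigma = \log\theta < \epsilon$. Let $b_i$ be the integer power of $\theta$ with
\[ a_i/(\theta^2\lambda) \le b_i < a_i/(\theta\lambda). \]
It suffices to show that $E(b_1,\ldots,b_n) \to B^{2n}(\theta)$. After replacing $D$ by an integer that is at least $6D$, we have $b_i \ge 1/D$ and
\begin{equation}
\label{eqn:surplus}
\sum_i \big( \lfloor 1/b_i \rfloor - 1 \big) \ge \sigma n, \qquad \sum_i \log(1/b_i) \ge \sigma n.
\end{equation}
Fix $\eta \le 1/10$ with $1 + 5\eta \le \theta$, and take $C_0$ from Proposition~\ref{prop:block}. Enlarge it so that $C_0 \ge 3\kappa$, where $\kappa$ is the constant of (C) in dimension six.

{\em Step 2. Sorting the axes.} By \eqref{eqn:surplus}, at least $\sigma n/D$ axes are at most $1/2$. Set aside $\lfloor \sigma n/(2D) \rfloor$ of them as {\em spare} axes. The remaining axes satisfy \eqref{eqn:surplus} with $\sigma n/2$ in place of $\sigma n$.

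We will choose a large number $\Lambda$, then a large integer $M_0$, and then $n_0$. Call an axis {\em huge} if it exceeds $\Lambda$. Since $\prod b_i \le 1$, the number $n_1$ of huge axes is at most $n\log D/\log\Lambda$. We require that $n_1 \log 3 \le \sigma n/4$. Let $\Omega$ be the sum of $\log b_i$ over the huge axes.

Let $n'$ be the number of axes that are neither spare nor huge; then $n' \ge n/4$. Sort these axes, and deal them cyclically into $n_2 = \lfloor n'/M_0 \rfloor$ blocks. For large $n$, each block has $M \in \{M_0,M_0+1\}$ members. For any monotone function $\phi$ of the axes, the sums of $\phi$ over two blocks differ by at most $3\max|\phi|$. Hence, on each block,
\[ \sum \big( \lfloor 1/b_i \rfloor - 1 \big) \ge \frac{\sigma n}{2n_2} - 3D, \qquad \sum \log(1/b_i) \ge \frac{\sigma n/2 + \Omega}{n_2} - 3\log(D\Lambda). \]
Since $n/n_2 \ge M_0$, for large $M_0$ every block satisfies the hypotheses of Proposition~\ref{prop:block}, and also
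\begin{equation}
\label{eqn:gain}
C_0M \prod_{\text{block}} b_i \le \exp\Big( -\frac{\sigma n/4 + \Omega}{n_2} \Big).
\end{equation}
The axes in a block are powers of $\theta$ in $[1/D,\Lambda]$, so there are only finitely many possible blocks. Thus there is an $A_0 \ge C_0$, independent of $n$ and $E$, such that Proposition~\ref{prop:block} applies to every block for all $A \ge A_0$.

{\em Step 3. The embedding.} Enlarge one spare axis to $A_0$, and call it the {\em last} axis. For each huge axis $b$, enlarge a spare axis to $1$ and use (C) to get
\[ E(1,b,A) \subset P(1,b,A) \to P(\kappa,\kappa,bA) \subset E(C_0,C_0,3bA), \]
where $A$ is the current length of the last axis. After this the huge axes are gone, and the last axis has length at most $A_0\exp(\sigma n/4 + \Omega)$.

Next apply Proposition~\ref{prop:block} to each block in turn, together with the last axis and five spare axes enlarged to $1$. Whenever the last axis falls below $A_0$, enlarge it to $A_0$. By \eqref{eqn:gain}, it has length $A_0$ after all $n_2$ blocks have been treated.

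Now all the axes are at most $\theta$, except for the last one and for $2n_1 + (2D+5)n_2$ axes of length $C_0$. By the second part of Lemma~\ref{lem:four}, we can halve any one of these by turning a spare axis into an axis of length $1$. We do so until they are all at most $1$. In total, the number of spare axes used is at most
\[ 1 + n_1 + 5n_2 + \big( 2n_1 + (2D+5)n_2 \big)\lceil \log_2 C_0 \rceil + \lceil \log_2 A_0 \rceil. \]
Here $n_1 \le n\log D/\log\Lambda$ and $n_2 \le n/M_0$, and $C_0$ does not depend on $\Lambda$ or $M_0$. So, if $\Lambda$, $M_0$ and $n_0$ are chosen large in that order, this number is at most $\lfloor \sigma n/(2D) \rfloor$. The spare axes therefore suffice, and $E(b_1,\ldots,b_n) \to B^{2n}(\theta)$.
\end{proof}

\end{document}
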